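\documentclass[11pt]{amsart}
\usepackage[margin=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the $C^0$-genericity of distributional chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawaguchi proved that a strong form of distributional chaos is $C^0$-generic among the continuous self-maps of a closed smooth manifold and, in dimension at least two, among its homeomorphisms. We give a short elementary proof. It shows that shadowing and positive topological entropy imply this form of chaos on every compact metric space, which also answers a question of Li, Li, and Tu.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d)$ be a compact metric space. We write $\mathcal{C}(X)$ for the space of its continuous self-maps, with the complete metric $d_{C^0}(f,g)=\sup_{x}d(f(x),g(x))$, and $\mathcal{H}(X)$ for the space of its homeomorphisms, with the complete metric $\max\{d_{C^0}(f,g),d_{C^0}(f^{-1},g^{-1})\}$. A subset of either space is \emph{residual} when it contains a dense $G_\delta$ set. Countable unions of Cantor sets are known as \emph{Mycielski sets}.

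A map $f\in\mathcal{C}(X)$ belongs to $\mathcal{C}_{{\rm DC1}_\ast}(X)$ if there are positive numbers $(\delta_n)_{n\ge2}$ and a Mycielski set $S\subset X$ that is distributionally $n$-$\delta_n$-scrambled for every $n\ge2$. The homeomorphisms with this property form $\mathcal{H}_{{\rm DC1}_\ast}(X)$. Our purpose is to give a simple proof of the following theorem of Kawaguchi \cite[Theorem 1.1]{Ka3}. Manifolds are understood to have positive dimension.

\begin{thm}\label{main}
Let $M$ be a compact smooth manifold without boundary. Then $\mathcal{C}_{{\rm DC1}_\ast}(M)$ is residual in $\mathcal{C}(M)$. When $\dim M>1$, the set $\mathcal{H}_{{\rm DC1}_\ast}(M)$ is residual in $\mathcal{H}(M)$.
\end{thm}

The scrambled sets in this statement are those of \cite{LO1,TF}.

\begin{defi}
Let $f\in\mathcal{C}(X)$, $n\ge2$, and $\delta>0$. A set $S\subset X$ is \emph{distributionally $n$-$\delta$-scrambled} if, for all distinct $x_1,\dots,x_n\in S$ and all $\epsilon>0$, both
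\[
\{t\ge0\colon\max_{i<j}d(f^t(x_i),f^t(x_j))<\epsilon\}
\quad\text{and}\quad
\{t\ge0\colon\min_{i<j}d(f^t(x_i),f^t(x_j))>\delta\}
\]
have upper density one. The \emph{upper density} of a set $A$ of non-negative integers is $\limsup_{m\to\infty}|A\cap[0,m)|/m$.
\end{defi}

Distributional chaos goes back to Schweizer and Sm\'ital \cite{SS}. Positive topological entropy implies its weaker version DC2 \cite{D}, but not the version DC1 considered here \cite{Pik}. Li, Li, and Tu \cite{LLT} obtained DC1 for non-periodic transitive maps that have the shadowing property and a periodic point. They asked whether transitivity, shadowing, and positive entropy suffice. Kawaguchi derived DC1 from positive entropy under other kinds of shadowing \cite{Ka1,Ka2}, and then under ordinary shadowing when $\dim X=0$ \cite{Ka3}. Theorem \ref{main} followed because the chain recurrent set of a generic map is zero-dimensional. The method is developed further in \cite{Ka4}, where the general question of \cite{LLT} is left open.

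The proof in \cite{Ka3} represents the system as an inverse limit of subshifts of finite type, by a theorem of Good and Meddaugh \cite{GM}. Two selection arguments preserving the Mittag-Leffler condition produce first a chain component with shadowing, and then a class of the Richeson--Wiseman relation \cite{RW} within which shadowing points can always be found. Mycielski's theorem is applied to that class. We need none of these steps, and consequently no assumption on the dimension.

\begin{thm}\label{sh}
Suppose that $f\in\mathcal{C}(X)$ has the shadowing property and $h_{top}(f)>0$. Then there are positive numbers $(\delta_n)_{n\ge2}$ and a Cantor set $S\subset X$ that is distributionally $n$-$\delta_n$-scrambled for every $n\ge2$.
\end{thm}

The idea is as follows. If finitely many points can be joined to chosen targets by fine chains of a common length, one application of shadowing makes their orbits run together, or apart, as we please. The obstacle to repeating this is that the new points need not be joined by finer chains. To overcome it, we string all the pseudo-orbits needed at one stage into a \emph{single} pseudo-orbit, shadow it, and take the new points to be limit points of the shadowing orbit. That orbit then supplies arbitrarily fine chains between them (Lemma \ref{key}). The chain component may change at every stage, and this does no harm.

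Theorem \ref{main} is obtained from Theorem \ref{sh} and the following published results, which are also used in \cite{Ka3}. For $M$ as in Theorem \ref{main}:
\begin{itemize}
\item the maps with the shadowing property are residual in $\mathcal{C}(M)$ \cite{MO} and in $\mathcal{H}(M)$ \cite{PP};
\item the maps with positive topological entropy are residual in $\mathcal{C}(M)$ and, if $\dim M>1$, in $\mathcal{H}(M)$ \cite{Y}.
\end{itemize}
Indeed, in each case the maps with both properties form a residual set, and Theorem \ref{sh} places them in $\mathcal{C}_{{\rm DC1}_\ast}(M)$.

The proof of Theorem \ref{sh} invokes no outside result, but several of its ingredients are familiar. Steering orbits toward one orbit or toward a distal tuple, and obtaining distal tuples from periodic words, come from \cite[Section 3]{LLT}. Condition (L2) below is a form of the relation of \cite{Sh,RW}, which was brought to this problem in \cite{Ka2,Ka3}. Concatenating two separated cycles, and shadowing repeatedly with summable errors, are standard devices; compare \cite{LO2,MoO}. The enumeration of locally constant maps in Section 4 is modelled on the construction of Kronecker sets; see \cite{A}. The new ingredient is Lemma \ref{key}.

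Section 2 fixes the terminology, Section 3 contains three lemmas, and Section 4 proves Theorem \ref{sh}.

\section{Preliminaries}

From now on, $f\in\mathcal{C}(X)$ is fixed and $\mathbb{N}=\{1,2,\dots\}$.

\subsection{{\it Chains and shadowing}}

A \emph{$\delta$-chain} of \emph{length} $m\ge1$ from $x_0$ to $x_m$ is a sequence $(x_t)_{t=0}^m$ with $d(f(x_t),x_{t+1})\le\delta$ for $0\le t<m$. When $x_m=x_0$, it is a \emph{$\delta$-cycle}. A chain ending at a point can be concatenated with a chain starting there, and their lengths add. An infinite sequence $\xi=(\xi_t)_{t\ge0}$ satisfying the same inequalities is a \emph{$\delta$-pseudo-orbit}. A point $z$ \emph{$\epsilon$-shadows} $\xi$ if $d(f^t(z),\xi_t)\le\epsilon$ for all $t\ge0$. The \emph{shadowing property} means that to each $\epsilon>0$ there corresponds a $\delta>0$ for which all $\delta$-pseudo-orbits are $\epsilon$-shadowed.

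\subsection{{\it Entropy}}

A set is \emph{$(n,c)$-separated} if any two distinct points $x,y$ of it satisfy $d(f^t(x),f^t(y))>c$ for some $0\le t<n$. The inequality $h_{top}(f)>0$ means that, for some $c,h>0$ and infinitely many $n$, there is an $(n,c)$-separated set with at least $e^{hn}$ points.

\subsection{{\it Linked families}}

The next property is the one that our induction preserves.

\begin{defi}
A family $(\xi^i)_{i\in I}$ of $\delta$-pseudo-orbits is \emph{$\delta$-linked} if, for all $i,j\in I$ and $q\in\mathbb{N}$,
\begin{itemize}
\item[(L1)] some $\delta$-cycle begins with $\xi^i_0,\xi^i_1,\dots,\xi^i_q$;
\item[(L2)] some $\delta$-chain from $\xi^i_0$ to $\xi^j_0$ has length divisible by $q$.
\end{itemize}
A set $D\subset X$ is \emph{linked} if the orbits $(f^t(x))_{t\ge0}$, $x\in D$, form a $\delta$-linked family for \emph{every} $\delta>0$.
\end{defi}

\section{Preparatory lemmas}

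The first lemma is our only use of entropy.

\begin{lem}\label{ent}
If $h_{top}(f)>0$, there is $c>0$ with the following property. For every $\delta>0$, there is a $\delta$-linked family $(\alpha^i)_{i\in\mathbb{N}}$ such that, whenever $i<j$, we have $d(\alpha^i_t,\alpha^j_t)>c$ for all $t$ in some infinite arithmetic progression.
\end{lem}

\begin{proof}
Take $c$ as in Section 2.2. Given $\delta$, partition $X$ into finitely many sets $U$, say $N$ of them, with $\operatorname{diam}U\le\min\{c,\delta\}$ and $\operatorname{diam}f(U)\le\delta$. For an orbit segment $(f^t(x))_{0\le t<n}$, record the times of its first and last visits to each $U$, or the absence of a visit. There are at most $(n^2+1)^N$ possible records. Hence, for a suitable $n$, two points $x,y$ have the same record and satisfy $d(f^u(x),f^u(y))>c$ for some $0\le u<n$.

Let $U$ be the set containing $f^u(x)$, and let $v,w$ be the common first and last visiting times to $U$. Since $f^u(y)\notin U$, we have $v<u<w$. Fix $p\in U$. Then
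\[
\beta=(p,f^{v+1}(x),\dots,f^{w-1}(x),p),\qquad
\gamma=(p,f^{v+1}(y),\dots,f^{w-1}(y),p)
\]
are $\delta$-cycles of length $m=w-v$ whose terms at time $u-v$ are more than $c$ apart.

Let $\alpha^i$ repeat forever the cycle made of $i$ copies of $\beta$ followed by one copy of $\gamma$. These pseudo-orbits are periodic and start at $p$, so they form a $\delta$-linked family. If $i<j$, then $d(\alpha^i_t,\alpha^j_t)>c$ at $t=im+u-v$, and this recurs with period $(i+1)(j+1)m$.
\end{proof}

The second lemma is the main point: a family linked at one scale is shadowed by a set linked at all scales.

\begin{lem}\label{key}
Suppose that every $\delta$-pseudo-orbit is $\epsilon$-shadowed, and let $(\xi^i)_{i\in I}$ be a non-empty countable $\delta$-linked family. Then there is a linked set $\{y_i\colon i\in I\}$ such that $y_i$ $\epsilon$-shadows $\xi^i$ for every $i\in I$.
\end{lem}

\begin{proof}
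Let $i(1),i(2),\dots$ list each element of $I$ infinitely often. For $k\ge1$, form a $\delta$-chain as follows. First go $k!$ times around a $\delta$-cycle that begins with $\xi^{i(k)}_0,\dots,\xi^{i(k)}_k$. Then follow a $\delta$-chain from $\xi^{i(k)}_0$ to $\xi^{i(k+1)}_0$ of length divisible by $k!$. Concatenate these chains for $k=1,2,\dots$, and let $z$ $\epsilon$-shadow the resulting $\delta$-pseudo-orbit. If the $k$th chain starts at time $t_k$ and $z_k=f^{t_k}(z)$, then
\[
k!\mid t_{k+1}-t_k
\qquad\text{and}\qquad
d(f^t(z_k),\xi^{i(k)}_t)\le\epsilon\quad(0\le t\le k).
\]
Let $y_i$ be a subsequential limit of $z_k$ as $k\to\infty$ with $i(k)=i$. By continuity, $y_i$ $\epsilon$-shadows $\xi^i$.

Now fix $i,j\in I$, $q\in\mathbb{N}$, and $\eta>0$. Choose $k\ge q$ with $d(f^{q+1}(y_i),f^{q+1}(z_k))\le\eta$. Then choose $l>k$ with $d(z_l,y_j)\le\eta$ and $m=t_l-t_k\ge q+2$. Since $f^m(z_k)=z_l$,
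\[
\bigl(y_i,f(y_i),\dots,f^q(y_i),\,f^{q+1}(z_k),\dots,f^{m-1}(z_k),\,y_j\bigr)
\]
is an $\eta$-chain. Its length $m$ is divisible by $k!$, hence by $q$. This gives (L2) at scale $\eta$, and the case $j=i$ gives (L1).
\end{proof}

The third lemma is the inductive step. It produces points $[x,a]$ that follow $x$ for a prescribed time and later follow $a$.

\begin{lem}\label{step}
Suppose that $f$ has the shadowing property. Let $D$ be a countable linked set, $P\subset D\times D$ a non-empty finite set, $\epsilon>0$, and $L\in\mathbb{N}$. Then there are an integer $T>L$ and a countable linked set $D'$, consisting of points $a'$ for $a\in D$ and $[x,a]$ for $(x,a)\in P$, such that
\begin{itemize}
\item[(1)] $d(f^t(a'),f^t(a))\le\epsilon$ for all $t\ge0$;
\item[(2)] $d(f^t([x,a]),f^t(x))\le\epsilon$ for $0\le t\le L$;
\item[(3)] $d(f^{T+t}([x,a]),f^t(a))\le\epsilon$ for all $t\ge0$.
\end{itemize}
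\end{lem}

\begin{proof}
Let $\delta$ correspond to $\epsilon$ in the shadowing property. For each $(x,a)\in P$, take a $\delta$-cycle beginning with $x,f(x),\dots,f^L(x)$. By repeating these finitely many cycles, we may give them a common length $\ell$. Take also a $\delta$-chain from $x$ to $a$ of length divisible by $\ell$. Put one or more copies of the cycle in front of it, so that the resulting chains have the same length $T>L$ for all pairs in $P$. Continue each of them along the orbit of $a$ to obtain a $\delta$-pseudo-orbit $\xi^{x,a}$.

The $\xi^{x,a}$, together with the orbits of the points of $D$, form a $\delta$-linked family. Indeed, (L2) holds because all of them start in $D$. For (L1), follow $\xi^{x,a}$ until time $T$, go around a $\delta$-cycle beginning with $a,\dots,f^q(a)$, and return from $a$ to $x$ by a $\delta$-chain. Apply Lemma \ref{key} to this family. Let $a'$ be the point shadowing the orbit of $a$, and $[x,a]$ the point shadowing $\xi^{x,a}$.
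\end{proof}

\section{Proof of Theorem \ref{sh}}

Take $c$ from Lemma \ref{ent} and put $\epsilon_k=2^{-k-3}c$ for $k\ge0$. Thus $\sum_{j>k}\epsilon_j=\epsilon_k$ and $\sum_{k\ge0}\epsilon_k=c/4$. Let $K=\{0,1\}^{\mathbb{N}}$. There are only countably many locally constant maps $K\to\mathbb{N}$; let $\tau_1,\tau_2,\dots$ list each of them infinitely often.

\smallskip
\noindent{\bf Step 1: The construction.}
We define countable linked sets $D_k$, points $a_i^k\in D_k$ for $i\in\mathbb{N}$, locally constant maps $\phi_k\colon K\to D_k$, and integers $T_0<T_1<\cdots$.

Apply Lemma \ref{ent} with a $\delta$ corresponding to $\epsilon_0$. Lemma \ref{key} gives a linked set $D_0=\{a^0_i\colon i\in\mathbb{N}\}$ such that $a_i^0$ $\epsilon_0$-shadows $\alpha^i$. Put $\phi_0\equiv a^0_1$ and $T_0=1$. For $k\ge1$, apply Lemma \ref{step} to $D_{k-1}$ with $\epsilon=\epsilon_k$, $L=kT_{k-1}$, and the finite set
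\[
P=\{(\phi_{k-1}(s),a^{k-1}_{\tau_k(s)})\colon s\in K\}.
\]
Put $D_k=D'$, $T_k=T$, $a_i^k=(a_i^{k-1})'$, and $\phi_k(s)=[\phi_{k-1}(s),a^{k-1}_{\tau_k(s)}]$.

By (1) and (2) at $t=0$, each sequence $(a_i^k)_k$ converges to a point $a_i$, and $\phi_k$ converges uniformly to a continuous map $\phi\colon K\to X$. Summing the errors in (1) and (2) gives, for $k\ge1$,
\begin{align*}
d(f^t(a_i),f^t(a_i^{k-1}))&\le2\epsilon_k&&(t\ge0),\\
d(f^t(\phi(s)),f^t(\phi_k(s)))&\le\epsilon_k&&(0\le t\le(k+1)T_k).
\end{align*}
Let $W_k$ be the set of integers in $[T_k,(k+1)T_k)$. The two estimates and (3) yield
\begin{equation}\label{track}
d\bigl(f^t(\phi(s)),f^{t-T_k}(a_{\tau_k(s)})\bigr)\le4\epsilon_k
\qquad(s\in K,\ t\in W_k).
\end{equation}

\smallskip
\noindent{\bf Step 2: The orbits of the $a_i$ stay apart.}
The point $a_i$ $(c/4)$-shadows $\alpha^i$. So, given $i<j$, we have $d(f^t(a_i),f^t(a_j))>c/2$ along an infinite arithmetic progression. Choose $N$ so that this progression meets $[t,t+N]$ for every $t\ge0$. Uniform continuity of $f^0,f^1,\dots,f^N$ then gives $\inf_{t\ge0}d(f^t(a_i),f^t(a_j))>0$. Hence, for each $n\ge2$, there is $\delta_n>0$ with
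\begin{equation}\label{distal}
d(f^t(a_i),f^t(a_j))\ge2\delta_n\qquad(1\le i<j\le n,\ t\ge0).
\end{equation}

\smallskip
\noindent{\bf Step 3: The set $\phi(K)$ is scrambled.}
The window $W_k$ occupies the fraction $k/(k+1)$ of $[0,(k+1)T_k)$. Thus any union of infinitely many windows has upper density one.

Let $s_1,\dots,s_n\in K$ be distinct, and put $x_i=\phi(s_i)$. For infinitely many $k$, the map $\tau_k$ is constant, and then \eqref{track} gives
\[
\max_{i<j}d(f^t(x_i),f^t(x_j))\le8\epsilon_k\qquad(t\in W_k).
\]
For infinitely many other $k$, we have $\tau_k(s_i)=i$ for $1\le i\le n$, and then \eqref{track} and \eqref{distal} give
\[
\min_{i<j}d(f^t(x_i),f^t(x_j))\ge2\delta_n-8\epsilon_k\qquad(t\in W_k).
\]
Since $\epsilon_k\to0$, both sets in Definition 1.1 have upper density one, for $\delta=\delta_n$ and every $\epsilon>0$. In particular, the case $n=2$ shows that $\phi$ is injective. Therefore $S=\phi(K)$ is a Cantor set, and it is distributionally $n$-$\delta_n$-scrambled for every $n\ge2$. \qed

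\end{document}
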